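# A short proof of the existence and sharp bounds for multi-point SLE Green's functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rezaei and Zhan proved that for $0<\kappa<8$ the $n$-point Green's function of chordal SLE$_\kappa$ exists, is locally Hölder continuous, and is comparable to an explicit product. We give a short proof that assumes no estimate for more than one point. The upper bound comes from a single product supermartingale, whose cross terms are controlled by Hadamard's formula. Existence follows from a Cauchy criterion, and Hölder continuity follows from the rate of convergence.

## 1. Introduction

Fix $\kappa\in(0,8)$ and let $\gamma$ be chordal SLE$_\kappa$ in $\mathbb H$ from $0$ to $\infty$. Put
$$a=2/\kappa,\qquad \lambda=1-\kappa/8,\qquad \alpha=8/\kappa-1=4a\lambda>\lambda .$$
Thus $\lambda=2-d$, where $d$ is the dimension of $\gamma$.

A *configuration* is a tuple $\mathbf z=(z_1,\dots,z_n)$ of distinct points of $\mathbb H$. With $z_0=0$, let
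$$y_k=\operatorname{Im}z_k,\qquad l_k=\min_{0\le j<k}|z_k-z_j|,\qquad d_k=\min_{0\le j\le n,\ j\ne k}|z_k-z_j| .$$
For positive radii $\mathbf r=(r_1,\dots,r_n)$, let
$$p(\mathbf z;\mathbf r)=\mathbb P[\operatorname{dist}(z_k,\gamma)\le r_k\text{ for all }k].$$
Define
$$w(y,l)=(y\wedge l)^{\alpha-\lambda}\,l^{-\alpha},\qquad F(\mathbf z)=\prod_k w(y_k,l_k),\qquad F(\mathbf z;\mathbf r)=\prod_k\frac{w(y_k,l_k)}{w(y_k,r_k\wedge l_k)} .$$
In the notation of [RZ2], $w(y,l)=y^{\alpha-\lambda}/P_y(l)$, so $F$ is the function defined there.

**Theorem 1.** For every $n$ there are $c,C,\beta>0$, depending only on $\kappa$ and $n$, such that the following hold.

1. $p(\mathbf z;\mathbf r)\le C F(\mathbf z;\mathbf r)$ for all $\mathbf z$ and $\mathbf r$.
2. The limit
$$G(\mathbf z)=\lim_{r_1,\dots,r_n\downarrow0}\ p(\mathbf z;\mathbf r)\prod_k r_k^{-\lambda}$$
exists and is locally $\beta$-Hölder continuous. On each compact set of configurations the error is $O(\max_k r_k^\beta)$.
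3. $p(\mathbf z;\mathbf r)\ge cF(\mathbf z;\mathbf r)$ whenever $r_k\le d_k$ for all $k$.

Consequently $cF(\mathbf z)\le G(\mathbf z)\le CF(\mathbf z)$ for every configuration.

The last assertion follows from the others because $w(y,r)=r^{-\lambda}$ for $r\le y$.

### Previous results

Beffara [B] proved a two-point upper bound. With conformal radius in place of distance, existence is due to Lawler [L2] for $n=1$ and to Lawler and Werness [LW] for $n=2$. Lawler and Rezaei treated Euclidean distance for $n\le2$ [LR1] and found the sharp two-point bounds [LR2].

For general $n$, part 1 is due to Rezaei and Zhan [RZ1]. Their main theorem in [RZ2, Theorem 1.1] is existence, local Hölder continuity and $G\asymp F$, and part 3 comes from their Theorem 4.3. That paper uses [RZ1] as an input, and the two occupy about 80 journal pages. There are related results for radial SLE [MZ] and for boundary points [FZ], but I know of no other proof of the theorem.

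### What is new

The contribution is the proof, which covers all of [RZ2, Theorem 1.1] and uses no result of [RZ1] or [RZ2].

* **Upper bound (§3).** The proofs in [LW, RZ1] sum over the ways in which the curve can travel back and forth between the points, keeping track of crosscuts. We instead multiply $n$ explicit one-point supermartingales and bound the resulting drift deterministically.
* **Existence (§4).** Once the curve is close to one of the points, the probability is either negligible or factors into two probabilities with fewer points. This gives a Cauchy criterion. Two-sided radial SLE, ordered Green's functions and the refined estimate in the appendix of [RZ2] are not needed.
* **Continuity (§4).** It follows in a few lines from the rate of convergence, by inclusion of discs.
* **Lower bound (§5).** We keep the three-case induction of [RZ2]. Optional stopping and compactness replace the estimates for L-shaped corridors from [LZ, RZ2].

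Theorems 4.1 and 4.2 of [RZ2] also treat ordered visits and make the dependence of the errors on $\mathbf z$ explicit. Those refinements of their main theorem are not addressed here.

The one-point martingale used below is from Rohde and Schramm [RS]. Hadamard's formula is familiar from the coupling of SLE with the free field [D, SS]. The ratio $J$ of §2 appears in [L3, RZ2].

### Inputs

We use Itô calculus, the Koebe theorems, the Beurling estimate, and the basic facts recalled at the start of §2. The only other input is the case $n=1$ of part 2, which starts the induction in §4.

**One-point theorem** [LR1, Theorems 2.3 and 2.4]. There are $\hat c,C,\beta>0$, depending only on $\kappa$, such that for $z\in\mathbb H$, $y=\operatorname{Im}z$ and $0<\varepsilon\le1/2$,
$$\big|\varepsilon^{-\lambda}\,\mathbb P[\operatorname{dist}(z,\gamma)\le\varepsilon y]-\hat c\,(y/|z|)^\alpha\big|\le C\varepsilon^\beta .$$

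Unless stated otherwise, constants, including those in $\lesssim$ and $\asymp$, depend only on $\kappa$ and $n$. We write $D(z,r)$ for an open disc. The function $w$ is homogeneous of degree $-\lambda$ and changes by a bounded factor when its arguments do. Also, $l^\lambda w(y,l)$ is nonincreasing in $l$.

## 2. The flow of one and two points

Let $H_t$ be the unbounded component of $\mathbb H\setminus\gamma[0,t]$, and let $Z_t:H_t\to\mathbb H$ be the centered Loewner map. We parametrize so that
$$dZ_t(z)=\frac{a}{Z_t(z)}\,dt+dB_t$$
up to the swallowing time $t_z$, where $B$ is a standard Brownian motion with filtration $(\mathcal F_t)$. Let $T_L$ be the first time that $|\gamma|=L$.

For $z\in\mathbb H$ with imaginary part $y$, put $\delta_t=\operatorname{dist}(z,\gamma[0,t])$. For $t<t_z$ put
$$Y_t=\operatorname{Im}Z_t(z),\qquad S_t=Y_t/|Z_t(z)|,\qquad \Upsilon_t=Y_t/|Z_t'(z)| .$$
We drop the arguments $t$ and $z$ when they are clear.

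We use scaling, the domain Markov property, and the following standard facts [L1, RS, S].

* The curve is continuous and transient. It almost surely misses any given nonzero point.
* $\delta_t$ is constant for $t\ge t_z$, and almost surely $S_t\to0$ as $t\uparrow t_z$.
* $\Upsilon_t$ is half the conformal radius of $H_t$ at $z$. It is therefore within a factor $2$ of $y\wedge\delta_t$.
* If $t\le T_L$, then
$$|Z_t(\zeta)-\zeta|\le5L\qquad(\zeta\in H_t).\tag{1}$$

The Loewner equation gives
$$d\log Y=-\frac{a\,dt}{|Z|^2},\qquad d\log Z'=-\frac{a\,dt}{Z^2},\qquad d\log\big(Z(z)-Z(\zeta)\big)=-\frac{a\,dt}{Z(z)Z(\zeta)} .\tag{2}$$
In particular $d\log\Upsilon=-2aS^2|Z|^{-2}dt$. Itô's formula gives, for $u>0$,
$$\frac{dS^u}{S^u}=-\frac u2\big[(\alpha-u)(1-S^2)+S^2\big]\frac{dt}{|Z|^2}-u\operatorname{Re}\frac1Z\,dB .\tag{3}$$
Hence $M=\Upsilon^{-\lambda}S^\alpha$ is a local martingale, with $M_0=w(y,|z|)$.

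The Dirichlet Green's function $\mathcal G(z_1,z_2)=\log\big(|z_1-\bar z_2|/|z_1-z_2|\big)$ satisfies
$$\sinh\mathcal G(z_1,z_2)=\frac{2y_1y_2}{|z_1-z_2|\,|z_1-\bar z_2|}.\tag{4}$$
When several points are present, a subscript $k$ on $Z,S,\Upsilon,\dots$ refers to the point $z_k$.

**Lemma 2.** Let $\mathcal G_t=\mathcal G(Z_t(z_1),Z_t(z_2))$. Until one of the points is swallowed,
$$d\mathcal G_t=-2a\frac{S_1S_2}{|Z_1||Z_2|}\,dt,\qquad \sinh\mathcal G_t\le\sqrt{\frac{\Upsilon_1\Upsilon_2}{y_1y_2}}\ \sinh\mathcal G_0 .$$

*Proof.* Write $1/Z_k=u_k-iv_k$, so that $v_k=S_k/|Z_k|$. By (2), $d\mathcal G_t=-2av_1v_2\,dt$, which is Hadamard's formula. By (2) and (4),
$$d\log\sinh\mathcal G_t=-a\big[(u_1-u_2)^2+v_1^2+v_2^2\big]dt\le\tfrac12\,d\log(\Upsilon_1\Upsilon_2).\qquad\square$$

Next we need a version of $\delta_t$ suited to calculus. Let $[x_t^-,x_t^+]$ be the convex hull of $\gamma[0,t]\cap\mathbb R$. Let $H_t^*$ be the union of $H_t$, its mirror image, and $\mathbb R\setminus[x_t^-,x_t^+]$. By reflection, $Z_t$ maps $H_t^*$ conformally onto $\mathbb C\setminus I_t$, where $I_t=[O_t^-,O_t^+]\ni0$. The endpoints $O_t^\pm$ are continuous in $t$ and follow the Loewner flow while they are nonzero. For $t<t_z$ define
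$$\rho=\frac{\operatorname{dist}(Z,I)}{|Z'|},\qquad \xi=\frac{Y}{\operatorname{dist}(Z,I)},\qquad J=\frac{\operatorname{dist}(Z,I)}{|Z|},\qquad W=\Upsilon^{-\lambda}\xi^\alpha .$$
Then $\xi,J\in(0,1]$, and
$$\Upsilon=\rho\,\xi,\qquad S=J\xi,\qquad M=WJ^\alpha .$$

**Lemma 3.** We have
$$\rho\asymp\delta,\qquad \xi\asymp1\wedge(y/\delta),\qquad W\asymp w(y,\delta).$$
The processes $\xi$ and $\ell:=-\log\rho=\log\xi-\log\Upsilon$ are continuous and nondecreasing. On the set of times $\{J<1/2\}$,
$$d\ell\le4aJ|Z|^{-2}dt .$$

*Proof.* Since $\operatorname{dist}(z,\partial H_t^*)=\delta_t$, Koebe's $1/4$ theorem gives $\rho\asymp\delta$. The other two comparisons follow from $\Upsilon\asymp y\wedge\delta$.

The number $\xi$ is the maximum of the sine on $[\arg(Z-O^-),\arg(Z-O^+)]$. This interval grows with $t$, because the harmonic measures of $(-\infty,x_t^-)$ and $(x_t^+,\infty)$ in $H_t$ decrease. So $\xi$ is nondecreasing, and it is constant once it reaches $1$. Since $\Upsilon$ decreases, $\ell$ is nondecreasing too.

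Suppose $\xi<1$ and $J<1/2$. The point $O$ of $I$ nearest to $Z$ is then an endpoint. It satisfies $|Z-O|=J|Z|$, so $|O|>|Z|/2$. By (2),
$$d\log\xi=\frac a{|Z|^2}\,\frac{\operatorname{Re}Z-O}{O}\,dt\le\frac{2aJ}{|Z|^2}\,dt .$$
The same bound holds for $-d\log\Upsilon$ at all times, since $S^2\le J$. $\square$

**Lemma 4.** Let $T=T_L$. If $z\in H_T$ and $|z|\le L/2$, then $J_T\lesssim\sqrt{\delta_T/L}$.

*Proof.* The tip splits the semicircle of radius $L$ into two crosscuts of $H_T$. Their images under $Z_T$ join $0$ to the two real half-lines. One of these images separates $Z_T(z)$ from $\infty$, and hence from the opposite half-line. Each half-line has harmonic measure at least $S_T/\pi$ from $Z_T(z)$.

So $S_T/\pi$ is at most the probability that Brownian motion from $z$ reaches the semicircle before leaving $H_T$. This probability is $\lesssim\sqrt{\delta_T/L}$ by Beurling's estimate, and $\lesssim y/L$ by comparison with the half-disc. Now use $J\asymp S\,(1\vee\delta/y)$ and $\delta_T\le L$. $\square$

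## 3. The upper bound

We first modify $M$ so that it has a strictly negative drift and does not vanish as $J\to0$. Put $b=\frac12\min(1,\alpha)$.

**Lemma 5.** Let $h:\mathbb R\to(0,1]$ be $C^1$, with $|h'|\le h$ and $\int h\le1$. Write $h$ also for the process $h(\ell_t)$. There is a continuous semimartingale $(N_t)_{t<t_z}$ with $hW\le N\le CW$ and
$$\frac{dN}N=\nu\,dB-dA,\qquad |\nu|\le\frac{CJ^b}{h|Z|},\qquad dA\ge\frac{c\,hJ^b}{|Z|^2}\,dt .$$

*Proof.* For a constant $K$ to be chosen, set
$$N=KM\int_\ell^\infty h(s)\,ds+hW(1+J^b).$$
The bounds on $N$ are immediate. The last term equals $hW+(hW\xi^{-b})S^b$. Both $hW$ and $hW\xi^{-b}$ have finite variation, and their logarithmic differentials are at most $(1+\alpha)\,d\ell$. By (3), the finite variation part of $dN$ is therefore at most
$$hW\Big[(2+2\alpha-KJ^\alpha)\,d\ell-\frac{b^2}2\,\frac{J^b}{|Z|^2}\,dt\Big].$$

Choose $J_0\in(0,1/2)$ with $4a(2+2\alpha)J_0^{1-b}\le b^2/4$, and put $K=(2+2\alpha)J_0^{-\alpha}$. When $J\ge J_0$, the $d\ell$ term is nonpositive. When $J<J_0$, Lemma 3 bounds it by $\frac{b^2}4J^b|Z|^{-2}dt$. In both cases the bracket is at most $-\frac{b^2}4J^b|Z|^{-2}dt$.

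By (3), the coefficient of $dB$ in $dN$ has modulus at most $CWJ^b/|Z|$. Dividing by $N$ finishes the proof. $\square$

**Proof of Theorem 1, part 1.** Ignore all indices with $r_k\ge l_k$, keeping the values $l_k$ of the others.

*The product.* Let $\mathcal R$ be the set of all radii $r_k$ and all distances $|z_j-z_k|$, $j\ne k$. Take
$$h(s)=c_0\sum_{R\in\mathcal R}\operatorname{sech}\Big(\frac b{16}(s+\log R)\Big),$$
with $c_0=c_0(\kappa,n)$ small enough for Lemma 5. Let $N^k$ be the resulting process for $z_k$. Since $\rho\asymp\delta$,
$$h_k\gtrsim(\delta_k/R)^{b/16}\qquad\text{whenever }R\in\mathcal R\text{ and }\delta_k\le2R.\tag{5}$$

Let $\sigma_k$ and $\tau_k$ be the first times that $\delta_k=l_k$ and $\delta_k=r_k$, respectively. Recall that $\delta_k$ starts at $|z_k|\ge l_k$. Call $k$ *active* between these times. Define
$$\mathcal N_t=\prod_k\frac{N^k_{t\wedge\tau_k}}{N^k_{t\wedge\sigma_k}},\qquad t<t^*:=\inf\{t_{z_k}:t_{z_k}\le\tau_k\}.$$
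Then $\mathcal N_0=1$.

Suppose that $\operatorname{dist}(z_k,\gamma)<r_k$ for all $k$. Then $\tau_k<t_{z_k}$ for all $k$, so $t^*=\infty$. Also $N^k_{\sigma_k}\lesssim w(y_k,l_k)$, and (5) gives $N^k_{\tau_k}\gtrsim w(y_k,r_k)$. So on this event
$$\sup_t\mathcal N_t\gtrsim1/F(\mathbf z;\mathbf r).\tag{6}$$

*The drift.* The finite variation part of $d\mathcal N/\mathcal N$ is
$$\sum_{j<k}\nu_j\nu_k\,dt-\sum_k dA_k,$$
with sums over active indices. For a pair $j<k$, put $x=J_jJ_k\le1$ and $v=h_jh_k\le1$. Assign to this pair the share $(dA_j+dA_k)/n$ of the second sum. By Lemma 5 and the arithmetic-geometric mean inequality, the pair contributes at most
$$\big(Cv^{-1}x^b-c\,v^{1/2}x^{b/2}\big)\frac{dt}{|Z_j||Z_k|}.$$
The bracket can be positive only when $x\gtrsim v^{3/b}$. It is then at most $C/v\lesssim xv^{-4/b}$. By Lemma 2 and $S=J\xi$, the contribution is therefore at most
$$dU^{jk}:=C\,(h_jh_k)^{-4/b}\,\frac{|d\mathcal G_t|}{\xi_j\xi_k}\,\mathbf 1_{\{j,k\text{ active}\}},$$
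where $\mathcal G_t$ refers to the pair $z_j,z_k$ and $U_0^{jk}=0$.

*The total drift is bounded.* Put $R=|z_j-z_k|$ and $\bar R=|z_j-\bar z_k|\ge\max(R,y_j,y_k)$. While $k$ is active, $\delta_k\le l_k\le R$, and hence $\delta_j\le2R$. While both are active, Lemma 3 gives for each of the two points
$$\frac{y\Upsilon}{\xi^2}=\frac{\rho\,y}{\xi}\asymp\delta\,(y\vee\delta)\le2\delta\bar R .$$
So Lemma 2, (4) and (5) give
$$\frac{\mathcal G_t}{\xi_j\xi_k}\le\frac{2\sqrt{y_j\Upsilon_j\,y_k\Upsilon_k}}{R\bar R\,\xi_j\xi_k}\lesssim\Big(\frac{\delta_j\delta_k}{R^2}\Big)^{1/2},\qquad (h_jh_k)^{-4/b}\lesssim\Big(\frac{\delta_j\delta_k}{R^2}\Big)^{-1/4}.$$

For integers $m,m'\ge0$, consider the times at which both indices are active and
$$2^{-m}<\delta_j/R\le2^{1-m},\qquad 2^{-m'}<\delta_k/R\le2^{1-m'}.$$
These times form an interval, on which $\xi_j$ and $\xi_k$ vary by bounded factors. Since $\mathcal G_t$ is positive and decreasing, its total variation on the interval is at most its supremum there. The interval thus contributes at most $C2^{-(m+m')/4}$ to $U^{jk}$. Summing over $m,m'$ shows that $U=\sum_{j<k}U^{jk}$ is bounded by a constant.

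*Conclusion.* The process $e^{-U}\mathcal N$ is a positive local supermartingale on $[0,t^*)$, started at $1$. The maximal inequality and (6) give
$$\mathbb P[\operatorname{dist}(z_k,\gamma)<r_k\text{ for all }k]\le CF(\mathbf z;\mathbf r).$$
The right side is continuous in $\mathbf r$, so the same bound holds for closed discs. $\square$

## 4. Existence and Hölder continuity

Fix $\Lambda<\infty$. Let $\mathcal C$ be the class of configurations with $\mathcal G(z_j,z_k)\le\Lambda$ for all $j\ne k$. Every compact set of configurations lies in such a class. The class is preserved by scaling, by deleting points, and by the maps $Z_t$ (Lemma 2).

In this section constants may also depend on $\Lambda$. The exponent $\beta>0$ depends only on $\kappa$ and $n$, and may decrease from line to line. The parameter $\eta>0$ is always smaller than a suitable constant.

We use relative radii. The *target* at $z_k$ is the closed disc of radius $\varepsilon_ky_k$ about $z_k$. Let $E$ be the event that $\gamma$ hits all targets, and put
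$$q(\mathbf z,\boldsymbol\varepsilon)=\mathbb P[E]\prod_k\varepsilon_k^{-\lambda},\qquad|\boldsymbol\varepsilon|=\max_k\varepsilon_k .$$

**Proposition 6.** For each $n$ there is a bounded function $\Gamma$ such that, for $n$-point configurations $\mathbf z,\mathbf z'\in\mathcal C$,
$$|q(\mathbf z,\boldsymbol\varepsilon)-\Gamma(\mathbf z)|\le C|\boldsymbol\varepsilon|^\beta,\tag{7}$$
$$|\Gamma(\mathbf z')-\Gamma(\mathbf z)|\le C\eta^\beta\qquad\text{if }|z_k'-z_k|\le\eta y_k\text{ for all }k.\tag{8}$$

This proves part 2 of Theorem 1, with $G(\mathbf z)=\Gamma(\mathbf z)\prod_k y_k^{-\lambda}$.

### Three tools

In $\mathcal C$ we have $l_k\ge e^{-\Lambda}y_k$ for every ordering of the points. Also $F(\mathbf z;\mathbf r)\le\prod_k(r_k/l_k)^\lambda$. Applying the upper bound with any chosen point $z_i$ listed first gives
$$p(\mathbf z;\mathbf r)\lesssim\Big(\frac{r_i}{|z_i|}\Big)^\lambda\prod_{k\ne i}\Big(\frac{r_k}{y_k}\Big)^\lambda,\qquad\text{that is,}\qquad q(\mathbf z,\boldsymbol\varepsilon)\lesssim\Big(\frac{y_i}{|z_i|}\Big)^\lambda\le1.\tag{9}$$

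Next, let $x_k(t)=1\wedge(\delta_t(z_k)/y_k)$. For $u_k\in(0,1]$, applying (9) to the points with $u_k<1$ gives
$$\mathbb P[x_k(\infty)\le u_k\text{ for all }k]\lesssim\prod_k u_k^\lambda .$$
Integrating over level sets, we obtain for nonincreasing functions $f_k\ge0$ and any random time $\tau$
$$\mathbb E\prod_kf_k(x_k(\tau))\lesssim\prod_k\int_0^1f_k(u)\,u^{\lambda-1}du .\tag{10}$$

Finally, let $\tau$ be a stopping time at which $z_k\in H_\tau$ and $\varepsilon_k\le\eta\,x_k(\tau)$ for all $k$. By Koebe's growth theorem, the image under $Z_\tau$ of the $k$th target lies between the discs about $Z_\tau(z_k)$ with relative radii
$$\varepsilon_k^\pm=(1\mp\eta)^{-2}\varepsilon_ky_k/\Upsilon_k\le8\eta .$$
The Markov property and the boundedness of $q$ give
$$q(Z_\tau\mathbf z,\boldsymbol\varepsilon^-)-C\eta\ \le\ \mathbb P[E\mid\mathcal F_\tau]\prod_k\Big(\frac{\varepsilon_ky_k}{\Upsilon_k}\Big)^{-\lambda}\ \le\ q(Z_\tau\mathbf z,\boldsymbol\varepsilon^+)+C\eta .\tag{11}$$

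### Proof of Proposition 6

**(7) implies (8).** The disc of radius $\sqrt\eta\,y_k$ about $z_k$ lies between the discs of radii $(\sqrt\eta\pm\eta)y_k$ about $z_k'$. The latter have relative radii $\sqrt\eta\,(1+O(\sqrt\eta))$. Applying (7) to these three nested families of targets gives
$$\Gamma(\mathbf z)=\Gamma(\mathbf z')+O(\eta^{\beta/2}+\eta^{1/2}).$$

We now prove (7) by induction. Since $q$ is bounded, only small $|\boldsymbol\varepsilon|$ matter. The case $n=1$ is the one-point theorem. Let $n\ge2$, and assume (7) and (8) for fewer points.

**Step 1: late returns are negligible.** Consider a configuration in $\mathcal C$ with at most $n$ points, each of which is either *inner* ($|z_k|\le\eta$) or *outer* ($y_k\ge1/\eta$). Let $|\boldsymbol\varepsilon|\le\eta$ and $T=T_1$. Let $E'$ be the event that all inner targets are hit by time $T$. We claim that
$$\mathbb P[E\setminus E']\lesssim\eta^{\lambda/2}\prod_k\varepsilon_k^\lambda .\tag{12}$$

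Fix a nonempty set $A$ of inner indices. Work on the event that the inner targets not hit by time $T$ are exactly those in $A$. We may assume that $z_k\in H_T$ for $k\in A$, since otherwise $E$ fails. Write $x_k=x_k(T)$, and let $i$ minimize $x_k$ over $A$. Put $r=\varepsilon_iy_i$ and $\delta=\delta_T(z_i)>r$.

For $\zeta$ in the $i$th target, Lemmas 3 and 4 give
$$\Big|\frac{Z_T'(\zeta)}{Z_T(\zeta)}\Big|=\frac{J_T(\zeta)}{\rho_T(\zeta)}\lesssim\delta_T(\zeta)^{-1/2}\le(\delta-|\zeta-z_i|)^{-1/2}.$$
Integrating along radii, $\log Z_T$ varies by $O(r/\sqrt\delta)$ on this target, and $r/\sqrt\delta\le1$. The image of the target therefore lies in a disc about $Z_T(z_i)$ of radius
$$C|Z_T(z_i)|\,r/\sqrt\delta\le C|Z_T(z_i)|\,\varepsilon_i\sqrt{\eta/x_i}.$$

Consider any other target not yet hit. If $\varepsilon_k\le x_k/2$, its image lies in a disc about $Z_T(z_k)$ of relative radius $C\varepsilon_k/x_k$. If $\varepsilon_k>x_k/2$, we ignore the target. Now (9), applied to the images, gives
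$$\mathbb P[E\mid\mathcal F_T]\lesssim(\eta x_i)^{\lambda/2}\prod_{k\in A\text{ or }k\text{ outer}}(\varepsilon_k/x_k)^\lambda .$$
Here $x_i\le\prod_{k\in A}x_k^{1/n}$, and $x_k\ge1/2$ for outer $k$.

Apply (10) to the inner points, with $f_k(u)=u^{-\lambda+\lambda/(2n)}$ for $k\in A$ and $f_k=\mathbf 1_{(0,\varepsilon_k]}$ otherwise. Summing over $A$ proves (12).

**Step 2: factorization.** In the same setting, suppose that both groups $\mathbf z_{\rm in}$ and $\mathbf z_{\rm out}$ are nonempty. By (12) for $\mathbf z_{\rm in}$ alone and the induction hypothesis,
$$\mathbb P[E']=\big(\Gamma(\mathbf z_{\rm in})+O(\eta^\beta)\big)\prod_{k\text{ inner}}\varepsilon_k^\lambda .$$
For outer $k$ we have $|Z_T(z_k)-z_k|\le5\eta y_k$ by (1). We also have $y_k-1\le\Upsilon_T(z_k)\le y_k$, because $H_T\supset\{\operatorname{Im}\zeta>1\}$. So (11) and the induction hypotheses (7) and (8) give
$$\mathbb P[\text{all outer targets are hit}\mid\mathcal F_T]=\big(\Gamma(\mathbf z_{\rm out})+O(\eta^\beta)\big)\prod_{k\text{ outer}}\varepsilon_k^\lambda .$$
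Since $E'\in\mathcal F_T$, these two estimates and (12) yield
$$q(\mathbf z,\boldsymbol\varepsilon)=\Gamma(\mathbf z_{\rm in})\Gamma(\mathbf z_{\rm out})+O(\eta^\beta).\tag{13}$$

**Step 3: configurations with a distant pair.** Let $\omega(\mathbf z,\eta)$ be the oscillation of $q(\mathbf z,\cdot)$ on $\{|\boldsymbol\varepsilon|\le\eta\}$. We claim that, for $\mathbf z\in\mathcal C$,
$$\omega(\mathbf z,\eta)\lesssim\eta^\beta\qquad\text{if }\ \sinh\mathcal G(z_j,z_k)\le\eta^{3n}\ \text{ for some }j\ne k.\tag{14}$$

If $y_i\le\eta|z_i|$ for some $i$, this follows from (9). Otherwise, taking $|z_j|\le|z_k|$, formula (4) gives
$$\eta^{3n}\ge\sinh\mathcal G(z_j,z_k)\ge\frac{\eta^2|z_j|}{2|z_k|}.$$
So $|z_j|/|z_k|\le\eta^{3(n-1)}$. When the moduli are listed in increasing order, two consecutive ones must then have ratio at most $\eta^3$. Rescale so that the smaller of the two equals $\eta$. The points of larger modulus now have $y_i\ge\eta|z_i|\ge1/\eta$. Thus (13) applies and proves (14).

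**Step 4: the flow creates a distant pair.** Let $\mathbf z\in\mathcal C$ be arbitrary. Put $s=\eta^{7n}$, and let $\sigma$ be the first time that $\min_kx_k=s$. Let $\Omega$ be the event that $\sigma<\infty$ and all $z_k$ lie in $H_\sigma$.

On $\Omega$, some $j$ has $\Upsilon_\sigma(z_j)\le2sy_j$. By Lemma 2, any pair containing $j$ then satisfies
$$\sinh\mathcal G_\sigma\le\sqrt{2s}\,\sinh\Lambda\le\eta^{3n}.$$
So (14) applies to $Z_\sigma\mathbf z$.

Let $|\boldsymbol\varepsilon|\le\eta s/8$. Then $E\subset\Omega$. By (11), with $\eta/8$ in place of $\eta$, and by (14),
$$q(\mathbf z,\boldsymbol\varepsilon)=\mathbb E\Big[\mathbf 1_\Omega\prod_k\Big(\frac{y_k}{\Upsilon_\sigma(z_k)}\Big)^\lambda\,\Big(q\big(Z_\sigma\mathbf z,(\eta,\dots,\eta)\big)+O(\eta^\beta)\Big)\Big].$$
Only the error term depends on $\boldsymbol\varepsilon$. By (10) with $f_k(u)=(u\vee s)^{-\lambda}$,
$$\mathbb E\Big[\mathbf 1_\Omega\prod_k\big(y_k/\Upsilon_\sigma(z_k)\big)^\lambda\Big]\lesssim\log^n(1/\eta).$$
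Hence
$$\omega(\mathbf z,\eta^{7n+1}/8)\lesssim\eta^\beta\log^n(1/\eta).$$
So $q(\mathbf z,\boldsymbol\varepsilon)$ is Cauchy as $|\boldsymbol\varepsilon|\to0$, with a power rate that is uniform on $\mathcal C$. This proves (7). $\square$

## 5. The lower bound

**Lemma 7.** There are $c,V>0$ with the following property. Let $z\in\mathbb H$ and $0<r\le|z|$, and let $\tau$ be the first time that $\delta_t=r$. Then
$$\mathbb P\big[\tau<t_z\wedge T_{V|z|},\ J_\tau\ge c\big]\gtrsim\frac{w(y,|z|)}{w(y,r)} .$$

*Proof.* Let $V\ge2$ and $T=T_{V|z|}$. Extend $M=WJ^\alpha$ by $0$ from time $t_z$ on. Stopped at $\tau\wedge T$, it is a bounded continuous martingale. Thus $\mathbb EM_{\tau\wedge T}=M_0=w(y,|z|)$.

The upper bound for one point gives $\mathbb P[\delta_\infty\le u]\lesssim M_0/w(y,u)$ for $u\le|z|$. By Lemma 4,
$$M_T\lesssim w(y,\delta_T)\big(\delta_T/(V|z|)\big)^{\alpha/2}.$$
Summing over dyadic ranges of $\delta_T$ gives $\mathbb E[M_T;\,T\le\tau]\lesssim V^{-\alpha/2}M_0$. The same upper bound gives $\mathbb E[M_\tau;\,\tau<t_z,\ J_\tau<c]\lesssim c^\alpha M_0$.

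For large $V$ and small $c$, the event in the statement therefore contributes at least $M_0/2$ to $\mathbb EM_{\tau\wedge T}$. On that event $M_\tau\lesssim w(y,r)$, which proves the lemma. $\square$

Put $\|\mathbf z\|=\max_k|z_k|$. Call a family of configurations *good* if there are $c,V>0$ such that, for every member and all radii $r_k\le d_k$,
$$\mathbb P\big[\gamma\text{ hits every }\overline{D(z_k,r_k)}\text{ before }T_{V\|\mathbf z\|}\big]\ge cF(\mathbf z;\mathbf r).$$
A finite union of good families is good. The next lemma transfers this bound through the Loewner map.

**Lemma 8.** Let $\tau$ be a stopping time. Suppose that on some event in $\mathcal F_\tau$:

* $\gamma[0,\tau]\subset D(0,C\|\mathbf z\|)$ and all $z_k$ lie in $H_\tau$;
* $Z_\tau\mathbf z$ belongs to a fixed good family;
* the numbers $m_k$ satisfy $d_k\lesssim m_k\lesssim\delta_\tau(z_k)$ and $l_k(Z_\tau\mathbf z)\lesssim|Z_\tau'(z_k)|\,m_k$.

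Then on this event, for $r_k\le d_k$,
$$\mathbb P\big[\gamma\text{ hits every }\overline{D(z_k,r_k)}\text{ before }T_{V'\|\mathbf z\|}\ \big|\ \mathcal F_\tau\big]\gtrsim\prod_k\frac{w(y_k,m_k)}{w(y_k,r_k)} .$$
Here $V'$ and the implicit constant may depend on the constants in the hypotheses.

*Proof.* Take a constant $\theta\in(0,1]$ with $\theta d_k\le\delta_\tau(z_k)$ for all $k$. The reflected map $Z_\tau$ is conformal on $D(z_k,\theta r_k)$. The image of this disc contains neither $0$ nor any other $Z_\tau(z_j)$. By Koebe's theorem it contains the closed disc about $Z_\tau(z_k)$ of radius $r_k'=\theta|Z_\tau'(z_k)|r_k/8$. In particular $r_k'\le d_k(Z_\tau\mathbf z)$.

Apply goodness to $Z_\tau\mathbf z$ and $\mathbf r'$, and use (1) to transfer the confinement of the curve. This gives the lower bound $cF(Z_\tau\mathbf z;\mathbf r')$. By homogeneity, the $k$th factor of $F(Z_\tau\mathbf z;\mathbf r')$ is
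$$\frac{w\big(\Upsilon_k,\ l_k(Z_\tau\mathbf z)/|Z_\tau'(z_k)|\big)}{w(\Upsilon_k,\ \theta r_k/8)}\gtrsim\frac{w(\Upsilon_k,m_k)}{w(\Upsilon_k,r_k)} .$$
We may replace $\Upsilon_k\asymp y_k\wedge\delta_\tau(z_k)$ by $y_k$, because $r_k,m_k\lesssim\delta_\tau(z_k)$. $\square$

**Proof of Theorem 1, part 3.** We show by induction that the family of all $n$-point configurations is good. Lemma 7 gives the case $n=1$. Let $n\ge2$, and suppose that the configurations with fewer points are good with a constant $V\ge1$. Put $\theta_0=(100V)^{-(n-1)}$.

**A. The family $\mathcal A=\{\min_k|z_k|\le\theta_0\|\mathbf z\|\}$ is good.** By the pigeonhole principle, the points split into nonempty groups $\mathbf z_{\rm in}$ and $\mathbf z_{\rm out}$ such that every outer point has modulus at least $100L$, where $L=V\|\mathbf z_{\rm in}\|$. Give each group its inherited order. Deleting one group changes each $l_k$ of the other by a factor of at most $2$. Hence
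$$F(\mathbf z;\mathbf r)\asymp F(\mathbf z_{\rm in};\mathbf r_{\rm in})\,F(\mathbf z_{\rm out};\mathbf r_{\rm out}).$$

By induction, the inner discs are hit before $\tau=T_L$ with probability $\gtrsim F(\mathbf z_{\rm in};\mathbf r_{\rm in})$. By (1), reflection and Cauchy's estimate, $|Z_\tau'-1|\le1/2$ on $\{|\zeta|\ge100L\}$. So outer points satisfy
$$|Z_\tau(z_k)|\lesssim|z_k|,\qquad |Z_\tau(z_j)-Z_\tau(z_k)|\lesssim|z_j-z_k|,\qquad \delta_\tau(z_k)\ge|z_k|/2 .$$
Lemma 8 applies to $\mathbf z_{\rm out}$ with $m_k=l_k(\mathbf z_{\rm out})$ and supplies the second factor.

**B. For each $\theta>0$, the family $\mathcal B_\theta=\{\operatorname{diam}\mathbf z\ge\theta\|\mathbf z\|\}$ is good.** By scaling and A, it suffices to treat configurations in the compact set
$$\mathcal K=\big\{\boldsymbol\zeta\in\overline{\mathbb H}^{\,n}:\ \|\boldsymbol\zeta\|=1,\ \min_k|\zeta_k|\ge\theta_0,\ \operatorname{diam}\boldsymbol\zeta\ge\theta\big\}.$$
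Elements of $\mathcal K$ may have real or repeated coordinates. By compactness, it is enough to show that the configurations near each fixed $\boldsymbol\zeta\in\mathcal K$ form a good family, with constants that may depend on $\boldsymbol\zeta$.

Let $\zeta_i$ have minimal modulus, and choose $\zeta_j\ne\zeta_i$. Run the deterministic Loewner chain along the hyperbolic geodesic from $0$ to $\zeta_i$. Apart from its endpoint, this arc lies in $D(0,|\zeta_i|)$. So the chain swallows $\zeta_i$ exactly at its terminal time, and it swallows no $\zeta_k\ne\zeta_i$. At a suitable slightly earlier time $t_0$, no $\zeta_k$ is swallowed and
$$|Z_{t_0}(\zeta_i)|<\theta_0|Z_{t_0}(\zeta_j)| .$$

Solutions of the Loewner equation depend continuously on the initial point and the driving function. Hence there is $c>0$ with the following property. If the driving function stays within $c$ of the deterministic one on $[0,t_0]$, and $|z_k-\zeta_k|<c$ for all $k$, then $Z_{t_0}\mathbf z\in\mathcal A$ and
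$$|Z_t|\ge c\quad\text{on }\bigcup_kD(\zeta_k,2c)\quad\text{for all }t\le t_0 .$$
The Brownian driving function satisfies this condition with positive probability.

On that event $\gamma[0,t_0]$ lies in a fixed disc and $\delta_{t_0}(z_k)\ge c$. By (1), $|Z_{t_0}(z_k)|\lesssim|z_k|$. By (2), $|Z_{t_0}'(z_k)|\asymp1$, and the distances between the points change by bounded factors. Lemma 8 with $m_k=l_k$ proves B.

**C. All $n$-point configurations are good.** Let $\Delta=\operatorname{diam}\mathbf z$. If $4\Delta>|z_1|$, then $\mathbf z\in\mathcal B_{1/5}$. Otherwise apply Lemma 7 to $z_1$ with $r=4\Delta$. The resulting event has probability $\gtrsim w(y_1,l_1)/w(y_1,\Delta)$.

On this event $Z_\tau$ is conformal on $D(z_1,4\Delta)$, so all $z_k$ lie in $H_\tau$ and $\delta_\tau(z_k)\ge3\Delta$. Put $\mu=|Z_\tau'(z_1)|$. The Koebe theorems and $J_\tau(z_1)\ge c$ give
$$|Z_\tau'(z_k)|\asymp\mu,\qquad |Z_\tau(z_j)-Z_\tau(z_k)|\asymp\mu|z_j-z_k|,\qquad |Z_\tau(z_1)|=\frac{\mu\,\rho_\tau(z_1)}{J_\tau(z_1)}\asymp\mu\Delta .$$
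Thus $Z_\tau\mathbf z\in\mathcal B_\theta$ for some $\theta$ depending only on $\kappa$.

For $k\ge2$ we have $l_k\le\Delta<|z_k|$, so $l_k$ is a distance between two points of the configuration. Lemma 8 therefore applies with $m_1=\Delta$ and $m_k=l_k$ for $k\ge2$. Multiplying the two probabilities gives the lower bound
$$c\,\frac{w(y_1,l_1)}{w(y_1,\Delta)}\cdot\frac{w(y_1,\Delta)}{w(y_1,r_1)}\prod_{k\ge2}\frac{w(y_k,l_k)}{w(y_k,r_k)}=cF(\mathbf z;\mathbf r).$$
This completes the induction and the proof of Theorem 1. $\square$
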